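\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the parabolic boundary Harnack inequality]
{A short proof of the parabolic boundary Harnack inequality with right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Torres-Latorre's boundary Harnack inequality for
non-divergence parabolic equations in flat Lipschitz domains, with right-hand
side in $L^q$, $q>n+2$, and with the same range of H\"older exponents. We view the
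two solutions as one map into $\R^2$ and normalize it at each scale by a matrix of
determinant one. No blow-up, Liouville theorem or special solution is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v>0$ solve a parabolic equation and vanish on part of the lateral
boundary of a domain. A boundary Harnack inequality says that $u/v$ is bounded, and
even H\"older continuous, up to that part of the boundary. Torres-Latorre
\cite{Tor24} proved this for equations with a right-hand side in flat Lipschitz
domains, with an almost optimal exponent for the heat equation. In such domains a
positive solution need not be comparable to the distance to the boundary, so $u$
and $v$ cannot be expanded separately around a linear function.

The purpose of this note is to give a direct proof of that theorem. Writing
$U=(u,v)$, we have
\begin{equation}\label{eq:det}
\frac{u}{v}(X)-\frac{u}{v}(Y)=\frac{\det\big(U(X),U(Y)\big)}{v(X)\,v(Y)},
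\end{equation}
and the numerator is unchanged if $U$ is replaced by $SU$ with $\det S=1$. Near an
almost flat boundary, both components of $U$ are close to multiples of $x_n$. So if
$U$ maps a boundary cylinder into the unit disc, it maps the cylinder shrunk by a
factor $\rho$ into a rectangle with sides $C\rho$ and $C\rho^{1+\alpha}$. A matrix
of determinant one turns this rectangle into a square, and we can start again. As a
result, the numerator in \eqref{eq:det} is $O(r^{2+\alpha-2\eps})$ at scale $r$. A
barrier shows that the denominator is at least $cr^{2+2\eps}$ at distance $r$ from
the boundary. This gives the exponent $\alpha-4\eps$.

\subsection{Main results}

We consider operators with symmetric measurable coefficients,
\begin{equation}\label{eq:op}
P=\p_t-\L,\qquad \L=\sum_{i,j=1}^n a_{ij}(x,t)\p^2_{ij},\qquad
\lambda I\le A=(a_{ij})\le\Lambda I,
\end{equation}
where $0<\lambda\le\Lambda$. As in \cite{Tor24}, $\alpha_0$ is the smaller of the
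exponents in the boundary $C^{1,\alpha}$ estimate \cite[Theorem 2.1]{Wan92b} and in
the interior H\"older estimate \cite[Lemma 5.1]{CKS00}, and $\alpha_0=1$ when
$\L=\Delta$. The remaining notation is explained in Section~\ref{sect:prelim}.

\begin{thm}[{\cite[Theorem 1.2]{Tor24}}]\label{thm:main}
Let $q>n+2$ and $0<\gamma<\min\{\alpha_0,1-\frac{n+2}{q}\}$. There are constants
$c_0\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda,q,\gamma$, with the
following property.

Let $P$ be as in \eqref{eq:op}, let $m\in(0,1]$, and let $\Omega$ be a parabolic
Lipschitz domain in $Q_1$ with constant $L\le c_0$. Suppose that
\[
Pu=f_1\ \text{ and }\ Pv=f_2\ \text{ in }\Omega,\qquad
u=v=0\ \text{ on }\p_\Gamma\Omega,
\]
that $|u|\le1$ and $0<v\le1$ in $\Omega$, and that
\[
v\big(\tfrac{e_n}{2},-\tfrac34\big)\ge m,\qquad
\|f_1\|_{L^q(\Omega)}\le1,\qquad \|f_2\|_{L^q(\Omega)}\le c_0m.
\]
Then
\[
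\Big\|\frac uv\Big\|_{C^{0,\gamma}_p(\Omega\cap Q_{1/2})}\le Cm^{-2}.
\]
\end{thm}

\begin{obs}
As in \cite{Tor24}, $c_0$ does not depend on $m$, the function $u$ may change sign,
and every $\gamma<1$ is allowed when $\L=\Delta$ and $q=\infty$. The weighted
right-hand sides of \cite[Remark 1.3]{Tor24} are treated in
Appendix~\ref{sect:app}. We do not discuss the separate theorem of that paper on
slit domains.
\end{obs}

\subsection{Known results}

\subsubsection{Elliptic boundary Harnack}
For homogeneous equations in Lipschitz domains, see \cite{CFMS81,FGMS88} and the
short proof by De Silva and Savin \cite{DS20}. Right-hand sides were treated by
Allen and Shahgholian \cite{AS19}, by Ros-Oton and Torres-Latorre \cite{RT21}, and
by Allen, Kriventsov and Shahgholian \cite{AKS23}.

\subsubsection{Parabolic boundary Harnack}
The homogeneous theory starts with Kemper \cite{Kem72}. H\"older continuity of the
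quotient is proved in \cite{ACS96,FSY99}, and \cite{DS22} gives a short proof of
the comparison estimate. We use none of these results.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one;
the recent paper \cite{AT26} also refers to it for the boundary Harnack inequality.
That proof derives growth and boundary H\"older estimates from a regularized
distance. It then builds a special solution $\varphi$, proves a doubling property
for $\varphi$ by compactness and a Liouville theorem, and expands $u$ and $v$ in
terms of $\varphi$ by a second compactness argument. From this scheme we keep the
lower bound for $v$, which we reprove, and the final use of interior estimates.

\subsubsection{Sources of the method}
Proposition~\ref{prop:linear} is an approximation lemma in the style of Caffarelli
\cite{Caf89}, with the boundary regarded as a perturbed hyperplane as in
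\cite{Wan92b,LZ22}. Quadratic barriers in thin slabs are classical, and appear in
the usual proofs of Krylov's boundary estimate \cite{Kry83}. Measuring the joint
growth of several vectors by a determinant is familiar from the multiplicative
ergodic theorem \cite{Rag79} and from dimension bounds for harmonic functions
\cite{Li97}. Repeated normalization by volume-preserving matrices is familiar from
the Monge--Amp\`ere equation \cite{Caf90}. Our contribution is the use of these
last two devices on the pair $(u,v)$, in Proposition~\ref{prop:pair}. We have not
seen it in the literature on boundary Harnack inequalities.

\subsection{Plan of the paper}
Section~\ref{sect:prelim} lists the classical estimates that we use.
Section~\ref{sect:growth} contains two estimates for a single solution, and
Section~\ref{sect:pair} the iteration for the pair. Theorem~\ref{thm:main} is
proved in Section~\ref{sect:proof}. Its proof does not use the appendix.

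\section{Preliminaries}\label{sect:prelim}

\subsection{Setting}
Points of $\R^{n+1}$ are written $X=(x,t)=(x',x_n,t)$, and $X+\ell e_n$ means
$(x+\ell e_n,t)$. For $Z=(z,\tau)$ we put
\begin{gather*}
|X-Z|=|x-z|+|t-\tau|^{1/2},\\
Q_r(Z)=\{|x'-z'|<r,\ |x_n-z_n|<r,\ \tau-r^2<t<\tau\}.
\end{gather*}
Also, $Q_r=Q_r(0)$ and $Q_r^+=Q_r\cap\{x_n>0\}$. The H\"older seminorm with respect
to the distance $|X-Z|$ is $[\,\cdot\,]_{C^{0,\gamma}_p}$, and adding the supremum
norm gives $\|\cdot\|_{C^{0,\gamma}_p}$.

\begin{defn}
A \emph{parabolic Lipschitz domain in $Q_1$ with constant $L$} is a set
$\Omega=\{X\in Q_1: x_n>\Gamma(x',t)\}$, where $\Gamma(0,0)=0$ and
\[
|\Gamma(x',t)-\Gamma(z',\tau)|\le L\big(|x'-z'|+|t-\tau|^{1/2}\big).
\]
We write $d(X)=x_n-\Gamma(x',t)$, $\p_\Gamma\Omega=Q_1\cap\{d=0\}$ and
$\Omega_r(Z)=\Omega\cap Q_r(Z)$.
\end{defn}

Note that $|\Gamma|\le2L$. If $Z\in\p_\Gamma\Omega$ and $Q_r(Z)\subset Q_1$, the
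parabolic rescaling that maps $Q_r(Z)$ onto $Q_1$ preserves $L$, $\lambda$ and
$\Lambda$.

As in \cite{Tor24}, solutions are strong solutions: $w$ is continuous,
$\p_tw$ and $D_x^2w$ are in $L^{n+1}_{\mathrm{loc}}$, and the equation holds almost
everywhere. Boundary values are attained continuously.

Let $\alpha$ be the midpoint of $\gamma$ and $\min\{\alpha_0,1-\frac{n+2}q\}$, and
set
\begin{equation}\label{eq:exponents}
\eps=\frac{\alpha-\gamma}{4},\qquad \beta=1+\frac\alpha2-\eps,
\qquad\text{so that}\qquad 2\beta-\gamma=2(1+\eps).
\end{equation}
The letters $C,c$ denote positive constants that depend only on
$n,\lambda,\Lambda,q,\gamma$. The constant $c_0$ is chosen last, with the same
dependence. Since $L$ is only an upper bound, we may assume $L=c_0\le\frac1{64}$.

\subsection{Technical tools}
We need four classical estimates for operators of the form \eqref{eq:op}. The first
is the maximum principle of Krylov and Tso.

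\begin{thm}[{\cite{Kry76,Tso85}, \cite[Theorem 7.1]{Lie96}}]\label{thm:abp}
Let $D\subset Q_r(z,\tau)$ be open, and put $\p_pD=\p D\cap\{t<\tau\}$. If
$w\in C(\overline D)$ satisfies $Pw\le f$ in $D$ in the strong sense and $w\le0$
on $\p_pD$, then
\[
w\le Cr^{n/(n+1)}\|f\|_{L^{n+1}(D)}\quad\text{in }\overline D.
\]
\end{thm}

For $r\le1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
r^{n/(n+1)}\|f\|_{L^{n+1}(D)}\le Cr^{2-(n+2)/q}\|f\|_{L^q(D)}
\le Cr^{1+\alpha}\|f\|_{L^q(D)}.
\end{equation}

The second is the Krylov--Safonov Harnack inequality, in the form obtained by
applying it along a finite chain of cylinders.

\begin{thm}[{\cite{KS80,Wan92a}, \cite[Chapter VII]{Lie96}}]\label{thm:harnack}
Let $B\subset\R^n$ be a bounded connected open set and $K\subset B$ a compact set.
If $w\ge0$ and $Pw=f$ in $B\times(-1,0)$, then
\[
\max_K w\big(\cdot,-\tfrac34\big)\le C_{B,K}\Big(\inf_{K\times[-1/2,0)}w
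+\|f\|_{L^{n+1}(B\times(-1,0))}\Big),
\]
where $C_{B,K}$ depends only on $B,K,n,\lambda,\Lambda$.
\end{thm}

The last two are the estimates that define $\alpha_0$.

\begin{thm}[{\cite[Lemma 5.1]{CKS00}}]\label{thm:interior}
If $Pw=f$ in $Q_r$ and $r\le1$, then
\[
[w]_{C^{0,\gamma}_p(Q_{r/2})}\le
Cr^{-\gamma}\big(\|w\|_{L^\infty(Q_r)}+r^{1+\alpha}\|f\|_{L^q(Q_r)}\big).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{Wan92b}; see also \cite{Kry83,LZ22}}]
\label{thm:flat}
Let $w\in C(\overline{Q_1^+})$ be a classical solution of $Pw=0$ in $Q_1^+$, with
$|w|\le M$ and $w=0$ on $\{x_n=0\}$. Then there is $a\in\R$ such that $|a|\le CM$
and
\[
|w-ax_n|\le C\rho^{1+\alpha}M\quad\text{in }Q_\rho^+,\quad
\text{for all }\rho\in(0,1].
\]
\end{thm}

When $\L=\Delta$, both hold for all exponents below $1$. Indeed,
Theorem~\ref{thm:interior} then follows from the interior $W^{2,1}_{n+2}$ estimate
and the Sobolev embedding, and Theorem~\ref{thm:flat} from odd reflection and
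Taylor's formula.

We also use that, for smooth coefficients, the Dirichlet problem with continuous
data in a cylinder with bounded convex base has a classical solution, continuous up
to the boundary \cite[Chapter 3]{Fri64}.

\section{Boundary growth and approximation estimates}\label{sect:growth}

This section has two results. The first says that, from one scale to the next, a
solution behaves as it would in a half-space.

\begin{prop}\label{prop:linear}
Let $\rho\in(0,\frac12)$, $L\le\rho^2$, $Z=(z,\tau)\in\p_\Gamma\Omega\cap Q_{1/2}$
and $0<r\le\frac18$. Suppose that $Pw=f$ in $\Omega$, $w=0$ on $\p_\Gamma\Omega$,
and $|w|\le M$ in $\Omega_r(Z)$. Then there is $a\in\R$ such that $|a|\le CM$ and
\[
\Big|w-a\,\frac{x_n-z_n}{r}\Big|\le
C\rho^{1+\alpha}M+Cr^{1+\alpha}\|f\|_{L^q(\Omega)}\quad\text{in }\Omega_{\rho r}(Z).
\]
The constant $C$ does not depend on $\rho$.
\end{prop}

The second is a lower bound for $v$ (cf.\ \cite[Section 3]{Tor24}) in the set
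\[
G=\big\{|x'|<\tfrac12,\ -\tfrac14<t<0,\ 0<d<\tfrac34\big\},
\]
which satisfies $\Omega\cap Q_{1/2}\subset G\subset\Omega$.

\begin{prop}\label{prop:lower}
If $v$ is as in Theorem~\ref{thm:main} and $c_0$ is small enough, then
$v\ge cm\,d^{1+\eps}$ in $G$.
\end{prop}

Both proofs use the following barriers. Fix a smooth function $\zeta(x',t)\ge0$
that vanishes on $\{|x'|\le\frac12,\ t\ge-\frac14\}$ and equals $1$ where
$|x'|\ge1$ or $t\le-1$. Fix $\kappa\in(0,\frac12]$ so small that
$|P\zeta|\le\lambda/\kappa^2$ in $Q_1$ for every operator \eqref{eq:op}. For a
constant $b$, let
\[
s=\frac{x_n-b}{\kappa},\qquad \psi^+=2s-s^2+\zeta,\qquad
\psi^-=\frac{s+s^2}{2}-\zeta.
\]
Since $Ps=0$ and $P(s^2)\le-2\lambda/\kappa^2$, we have $P\psi^+\ge0\ge P\psi^-$ in
$Q_1$.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Assume $M>0$, put $F=r^{1+\alpha}\|f\|_{L^q(\Omega)}$, and rescale $Q_r(Z)$ to
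$Q_1$, keeping the same notation. In $Q_1$ we now have $|\Gamma|\le2L$, and
$\|f\|_{L^{n+1}(\Omega\cap Q_1)}\le CF$ by \eqref{eq:holder}.

\emph{Step 1. The solution is small near the boundary.}
Take $b=-2L$ and $D=\Omega\cap Q_1\cap\{s<1\}$, so that $0\le s\le1$ in
$\overline D$. Then $\psi^+\ge0$ on the graph of $\Gamma$, and $\psi^+\ge1$ on the
rest of $\p_pD$. Theorem~\ref{thm:abp} gives $|w|\le M\psi^++CF$ in $D$. Hence
$|w|\le2Ms+CF$ in $\Omega\cap Q_{1/2}$, this being trivial where $s\ge1$. In
particular,
\begin{equation}\label{eq:strip}
|w|\le\eta:=C(LM+F)\quad\text{in }\Omega\cap Q_{1/2}\cap\{x_n\le3L\}.
\end{equation}

\emph{Step 2. Comparison with a solution in a half-cylinder.}
Let $H=Q_{1/2}^++3Le_n$. In the original variables $\overline H$ is a compact
subset of $\Omega$, because $d\ge Lr$ on it and $\tau<0$. Thus
$D_x^2w\in L^{n+1}(H)$. By mollifying $A$ and using dominated convergence, we find
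an operator $\bar P$ of the form \eqref{eq:op}, with smooth coefficients, such that
$\|\bar Pw-f\|_{L^{n+1}(H)}\le\eta$. If $\L=\Delta$, we take $\bar P=P$. Let
$\bar w$ solve
\[
\bar P\bar w=0\ \text{ in }H,\qquad
\bar w=\operatorname{sgn}(w)\,(|w|-\eta)_+\ \text{ on }\p_pH.
\]
By Theorem~\ref{thm:abp}, $|\bar w|\le M$ and $|w-\bar w|\le C\eta$ in $H$. By
\eqref{eq:strip}, $\bar w=0$ on $\{x_n=3L\}$. Theorem~\ref{thm:flat}, translated
and rescaled to $H$, gives $a$ with $|a|\le CM$ and
\[
|\bar w-a(x_n-3L)|\le C\rho^{1+\alpha}M\quad\text{in }H\cap Q_\rho.
\]
Therefore $|w-ax_n|\le C\rho^{1+\alpha}M+C\eta$ in $H\cap Q_\rho$. In the rest of
$\Omega\cap Q_\rho$ we have $|x_n|\le3L$, and the same bound follows from
\eqref{eq:strip}. Since $L\le\rho^2\le\rho^{1+\alpha}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Define $\theta\in(0,\frac18)$ by $\theta^\eps=\frac18$, and assume
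$c_0\le\kappa\theta/16$. Put $r_k=\theta^k/8$ and
\[
E_k=\big\{|x'|\le\tfrac12+2r_k,\ \ -\tfrac14-2r_k\le t<0,\ \
\kappa r_k\le d\le\tfrac34\big\}.
\]
We show by induction that, for a constant $c_1>0$ independent of $c_0$ and $m$,
\begin{equation}\label{eq:induction}
v\ge m_k:=c_1m\,\theta^{k(1+\eps)}\quad\text{in }E_k.
\end{equation}

For $k=0$, apply Theorem~\ref{thm:harnack} with
\[
B=\big\{|x'|<1,\ \tfrac\kappa{32}<x_n<1\big\},\qquad
K=\big\{|x'|\le\tfrac34,\ \tfrac\kappa{16}\le x_n\le\tfrac78\big\}.
\]
Since $|\Gamma|\le\kappa/64$, we have $B\times(-1,0)\subset\Omega$ and
$E_0\subset K\times[-\frac12,0)$. So $m\le C(\inf_{E_0}v+c_0m)$, which gives
\eqref{eq:induction} when $c_0$ is small.

Assume \eqref{eq:induction} for some $k$. Write $r=r_k$ and let
$X\in E_{k+1}\setminus E_k$, so that $\kappa\theta r\le d(X)<\kappa r$. Let
$Z=X-d(X)e_n$ and rescale $Q_r(Z)$ to $Q_1$. In the new variables take $b=2L$ and
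$D=Q_1\cap\{0<s<1\}$, which is contained in the domain.

The face $\{s=1\}$ of $D$ corresponds to a subset of $E_k$. Indeed,
$\kappa r\le d\le(\kappa+4L)r$ there, and the conditions on $x'$ and $t$ hold
because $2r_{k+1}+r\le2r$. On this face, then, $v\ge m_k\ge m_k\psi^-$. On the rest
of $\p_pD$ we have $v\ge0\ge m_k\psi^-$. By Theorem~\ref{thm:abp} and
\eqref{eq:holder},
\[
v\ge m_k\psi^--Cc_0m\,r^{1+\alpha}\quad\text{in }\overline D.
\]
At the point corresponding to $X$ we have $\zeta=0$ and $\theta/2\le s<1$, so
$\psi^-\ge\theta/4=2\theta^{1+\eps}$. Since $\alpha>\eps$,
\[
v(X)\ge2m_{k+1}-Cc_0m\,\theta^{k(1+\eps)}\ge m_{k+1},
\]
provided that $Cc_0\le c_1\theta^{1+\eps}$. This proves \eqref{eq:induction}.

Given $X\in G$, take the least $k\ge0$ with $\kappa r_k\le d(X)$. Then $X\in E_k$
and $\theta^k\ge\theta d(X)$, and the result follows.
\end{proof}

\section{The normalized pair of solutions}\label{sect:pair}

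Let $u$ and $v$ be as in Theorem~\ref{thm:main}, and regard $U=(u,v)$ as a column
vector. The next statement is the main step. Its proof does not use the sign of $v$
or the number $m$.

\begin{prop}\label{prop:pair}
Let $c_0$ be small enough. For every $Z\in\p_\Gamma\Omega\cap Q_{1/2}$ and
$r\in(0,2]$ there is a real $2\times2$ matrix $S$ such that
\[
\det S=1,\qquad \|S\|\le Cr^{-\alpha/2},\qquad
|SU|\le Cr^\beta\ \text{ in }\Omega_r(Z).
\]
\end{prop}

\begin{proof}
Let $\rho\in(0,\frac12)$ be a constant to be fixed below, assume $c_0\le\rho^2$,
and put $r_k=\rho^k/8$. Starting from $S_0=I$, we construct matrices $S_k$ with
$\det S_k=1$ and $\|S_k\|\le\rho^{-k\alpha/2}$, and we estimate
\[
M_k=\sup_{\Omega_{r_k}(Z)}|S_kU|.
\]

Suppose $S_k$ is given. Each component of $S_kU$ vanishes on $\p_\Gamma\Omega$ and
solves an equation whose right-hand side has $L^q$ norm at most
$2\rho^{-k\alpha/2}$. Applying Proposition~\ref{prop:linear} to both components, we
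get a vector $a\in\R^2$ with $|a|\le CM_k$ such that, in $\Omega_{r_{k+1}}(Z)$,
\[
S_kU=\frac{x_n-z_n}{r_k}\,a+R,\qquad
|R|\le C\rho^{1+\alpha}M_k+C\rho^{k(1+\alpha/2)}.
\]

Choose a line through the origin of $\R^2$ that contains $a$. Let $T$ be the linear
map that multiplies this line by $\rho^{\alpha/2}$ and the orthogonal line by
$\rho^{-\alpha/2}$, and set $S_{k+1}=TS_k$. Then $\det S_{k+1}=1$ and
$\|S_{k+1}\|\le\rho^{-(k+1)\alpha/2}$. Since $|x_n-z_n|\le\rho r_k$ in
$\Omega_{r_{k+1}}(Z)$,
\begin{align*}
M_{k+1}&\le\rho^{1+\alpha/2}|a|+\rho^{-\alpha/2}\sup|R|\\
&\le C_1\rho^{1+\alpha/2}M_k+C_1\rho^{-\alpha/2}\rho^{k(1+\alpha/2)},
\end{align*}
with $C_1$ independent of $\rho$.

Now fix $\rho$ so that $C_1\rho^\eps\le\frac12$. The numbers
$\mu_k=\rho^{-k\beta}M_k$ satisfy $\mu_0\le2$ and
$\mu_{k+1}\le\frac12\mu_k+C_1\rho^{-2}$, so $\mu_k\le C$ for all $k$. It remains to
take $S=S_k$ if $r_{k+1}<r\le r_k$, and $S=I$ if $r>\frac18$.
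\end{proof}

\section{Proof of the boundary Harnack}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c_0$ so that Propositions~\ref{prop:lower} and~\ref{prop:pair} hold, and write
$\phi=u/v$.

\emph{Step 1. Nearby points.} We claim that, for $X,Y\in G$,
\begin{equation}\label{eq:local}
|\phi(X)-\phi(Y)|\le Cm^{-2}|X-Y|^\gamma
\quad\text{if }\ 16|X-Y|\le\min\{d(X),d(Y)\}.
\end{equation}
By symmetry we may assume that $Y$ is not later than $X$. Put $r=d(X)$ and
$Z=X-re_n\in\p_\Gamma\Omega\cap Q_{1/2}$. Since $L\le\frac1{64}$ and $r<\frac34$,
\[
Y\in\overline{Q_{r/16}(X)},\qquad Q_{r/8}(X)\subset\Omega_{2r}(Z),\qquad
d(Y)\ge r/2.
\]
Let $S$ be given by Proposition~\ref{prop:pair} for the radius $2r$, and let
$V=SU$. Then $|V|\le Cr^\beta$ in $\overline{Q_{r/8}(X)}$, and
$r^{1+\alpha}\|PV\|_{L^q(\Omega)}\le Cr^{1+\alpha/2}\le Cr^\beta$.
Theorem~\ref{thm:interior} gives
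\[
|V(Y)-V(X)|\le Cr^{\beta-\gamma}|X-Y|^\gamma.
\]
Since $\det S=1$,
\[
\big|\det\big(U(X),U(Y)\big)\big|=\big|\det\big(V(X),V(Y)-V(X)\big)\big|
\le Cr^{2\beta-\gamma}|X-Y|^\gamma.
\]
On the other hand, $v(X)v(Y)\ge cm^2r^{2(1+\eps)}$ by
Proposition~\ref{prop:lower}. The two powers of $r$ are equal by
\eqref{eq:exponents}, so \eqref{eq:local} follows from \eqref{eq:det}.

\emph{Step 2. Arbitrary points.} Suppose that $X$ and $X+\ell e_n$ lie in $G$, with
$\ell>0$. Consecutive points of the sequence $X_j=X+(\frac{16}{17})^j\ell e_n$
satisfy the condition in \eqref{eq:local}, and $X_j\to X$. Summing a geometric
series, we get
\begin{equation}\label{eq:vertical}
|\phi(X+\ell e_n)-\phi(X)|\le Cm^{-2}\ell^\gamma.
\end{equation}

Now let $X,Y\in\Omega\cap Q_{1/2}$, so that $d(X),d(Y)<\frac58$. On
$G\cap\{d=\frac58\}$ we have $|\phi|\le C/m$ by Proposition~\ref{prop:lower}. Hence
\eqref{eq:vertical} gives $|\phi|\le Cm^{-2}$ in $\Omega\cap Q_{1/2}$. This also
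proves the H\"older bound when $|X-Y|>\frac1{128}$.

If $0<|X-Y|\le\frac1{128}$, take $\ell=16|X-Y|\le\frac18$. The points $X+\ell e_n$
and $Y+\ell e_n$ lie in $G$ and satisfy the condition in \eqref{eq:local}. Using
\eqref{eq:local} once and \eqref{eq:vertical} twice, we conclude that
$|\phi(X)-\phi(Y)|\le Cm^{-2}|X-Y|^\gamma$.
\end{proof}

\appendix

\section{Weighted right-hand sides}\label{sect:app}

With one more barrier, the proof covers the right-hand sides of
\cite[Remark 1.3]{Tor24}. Given a decomposition $f=g+h$, write
\[
N(f)=\|d^{1-\alpha}g\|_{L^\infty(\Omega)}
+\|d^{-\alpha-1/(n+1)}h\|_{L^{n+1}(\Omega)}.
\]

\begin{prop}\label{prop:weighted}
Let $0<\gamma<\alpha<\alpha_0$ and $f_i=g_i+h_i$. Assume that
$\gamma\le\frac n{n+1}$ or that $h_1=h_2=0$. Then Theorem~\ref{thm:main} holds with
$N(f_i)$ in place of $\|f_i\|_{L^q(\Omega)}$, and with constants that depend on
$\alpha$ instead of $q$.
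\end{prop}

\begin{proof}
Apart from the triangle inequality, the $L^q$ norm was used only when applying
Theorems~\ref{thm:abp}, \ref{thm:harnack} and~\ref{thm:interior}. We check that
$N(f)$ can replace it each time.

Theorems~\ref{thm:harnack} and~\ref{thm:interior} were applied in cylinders of size
comparable to $r$ on which $d$ is comparable to $r$ (with $r=1$ for the former).
There,
\[
r^2\|g\|_{L^\infty}+r^{n/(n+1)}\|h\|_{L^{n+1}}\le Cr^{1+\alpha}N(f).
\]
This suffices for Theorem~\ref{thm:harnack}, and for Theorem~\ref{thm:interior} if
$h=0$. If $\gamma\le\frac n{n+1}$, the interior estimate holds with
$r^{n/(n+1)}\|f\|_{L^{n+1}}$ in place of $r^{1+\alpha}\|f\|_{L^q}$, so it suffices
again. This version is \cite[Lemma 5.1]{CKS00} for general $\L$, and follows from
the embedding $W^{2,1}_{n+1}\subset C_p^{0,n/(n+1)}$ for $\L=\Delta$.

Theorem~\ref{thm:abp} was applied in subsets of $\Omega_r(Z)$, with $r\le\frac18$
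and $Q_{2r}(Z)\subset Q_1$. There $d\le2r$, so
$r^{n/(n+1)}\|h\|_{L^{n+1}}\le Cr^{1+\alpha}N(f)$. To deal with $g$, it is enough to
find $\Psi$ such that
\begin{equation}\label{eq:Psi}
0\le\Psi\le Cr^{1+\alpha}\quad\text{and}\quad P\Psi\ge d^{\alpha-1}
\quad\text{in }\Omega_r(Z)
\end{equation}
for every operator \eqref{eq:op}. We can then subtract $N(f)\Psi$ before each
application of Theorem~\ref{thm:abp}.

For $j\ge0$, let $\Gamma_j$ be the mollification of $\Gamma$ at the parabolic scale
$\delta_j=2^{-j}r$, using past times only. Then $|\Gamma_j-\Gamma|\le2L\delta_j$
and $|\p_t\Gamma_j|+|D_x^2\Gamma_j|\le CL/\delta_j$. The function
$\sigma_j=(x_n-\Gamma_j)/\delta_j$ satisfies $|\sigma_j-d/\delta_j|\le2L$ and, for
small $L$,
\[
P(-e^{-\sigma_j})=e^{-\sigma_j}\big(P\sigma_j+A\nabla\sigma_j\cdot\nabla\sigma_j\big)
\ge\tfrac\lambda2\,\delta_j^{-2}e^{-\sigma_j}.
\]
Set $\Psi=C\sum_{j\ge0}\delta_j^{1+\alpha}(2-e^{-\sigma_j})$. The series converges
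uniformly, and its derivatives converge locally uniformly where $d>0$. The bounds
on $\Psi$ in \eqref{eq:Psi} hold because $0<e^{-\sigma_j}\le2$. The bound on
$P\Psi$ follows, for large $C$, by keeping one term with
$\delta_j\le d\le2\delta_j$.
\end{proof}

\begin{obs}
The restriction $\gamma\le\frac n{n+1}$ does not appear in
\cite[Remark 1.3]{Tor24}, but it cannot be dropped for general $h_1$. Let
$\frac n{n+1}<\nu<\gamma$, and take $\Gamma=0$, $v=x_n$ and
\[
u=c\,\chi\cdot\big(|x-x_0|^4+|t-t_0|^2\big)^{\nu/4},
\]
where $\chi\in C_c^\infty(Q_{1/2}^+)$ equals $1$ near $(x_0,t_0)$. Since
$(2-\nu)(n+1)<n+2$, we have $u\in W^{2,1}_{n+1}$. So $f_1=h_1=Pu$ satisfies
$N(f_1)\le1$ for small $c$, while $u/v\notin C^{0,\gamma}_p$. This does not affect
Theorem~\ref{thm:main}.
\end{obs}

\end{document}
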